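\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\F_q}
\newcommand{\cfq}{\overline{\F}_q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\abs}{\mathrm{abs}}

\title{Counting reducible space curves over a finite field\\
by plane projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cesaratto, von zur Gathen and Matera determined, up to explicit factors
independent of $q$, the probability that a random curve of degree
$d\ge 4r-8$ in $\Pp^r$ over $\fq$ is reducible. We give a short proof of
their theorem, with smaller constants. Curves are counted directly, by
projecting them to a plane from some of their own points. Neither the
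dimension nor the degree of the Chow variety is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

A random polynomial over a large finite field is unlikely to factor once it
has at least two variables. Quantitative forms of this statement begin with
Carlitz \cite{Carlitz} and Cohen \cite{Cohen}, and sharp estimates are
due to von zur Gathen \cite{Gathen} and to von zur Gathen, Viola and Ziegler
\cite{GVZ}. These results count reducible hypersurfaces, and in particular
reducible plane curves.

Curves in $\Pp^r$ with $r\ge3$ were treated by Cesaratto, von zur Gathen and
Matera \cite{CGM}. They draw an $\fq$-point uniformly from the Chow variety
$\mathcal C_{d,r}$ of curves of degree $d$. For $d\ge 4r-8$, put
\begin{equation}\label{eq:gamma}
 \gamma=\begin{cases} r-2&\text{if } d=4r-8,\\
                      d-2r+3&\text{if } d\ge 4r-7.\end{cases}
\end{equation}
Their main result \cite[Theorem 16]{CGM} places the probability of obtaining
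an $\fq$-reducible curve between $\theta c_{d,r}^{-1}q^{-\gamma}$ and
$c_{d,r}q^{-\gamma}$, where
\begin{equation}\label{eq:c}
 c_{d,r}=(2ed)^{r(r+1)(d^2+1)+4rg_{d,r}},\qquad
 g_{d,r}=\binom{r+d-2}{d}^{2}\frac{r+d-1}{(r-1)(d+1)}.
\end{equation}
Here $\theta=1/(2\,d!)$ for $d=4r-8$. For $d\ge4r-7$ they have
$\theta=(1-13q^{2-d})/2$, and also $\theta=1/4$ if moreover $d\ge7$.

Their proof, the only one we know of (see also the survey \cite{GZ}), has two
substantial parts. One is the computation of $\dim\mathcal C_{d,r}$ by
Eisenbud and Harris \cite{EH}, which uses normal sheaves and Castelnuovo
theory; Lehmann \cite[Section 4]{Lehmann} explains why it holds in positive
characteristic. The other is a bound on $\deg\mathcal C_{d,r}$, obtained from
incidence varieties, ideal membership estimates and B\'ezout inequalities.

We replace both parts by one double count. Theorem~\ref{th:main} gives the
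bounds $(2d)^{\pm6d^2}q^{-\gamma}$ for every $q$, and these imply all the
inequalities just quoted. Apart from basic facts on divisors on a curve, the
only input is Weil's bound, which we use to find $q/2$ rational points.

The idea is as follows. If the hyperplane sections of an irreducible curve of
degree $d$ belong to a complete linear series of dimension $n$, then the
members through $n-2$ independent points map the curve to a plane curve of
degree at most $d-n+2$. Plane curves are easy to count. The resulting exponent
of $q$ is convex in $n$, so it only has to be evaluated for plane curves
($n=2$) and for rational curves ($n=d$).

Projection from points of a curve is a classical device, and counting fields
through equations for small generators is the method of Schmidt
\cite{Schmidt}. Moriwaki \cite{Moriwaki} counted cycles over $\fq$ by
projections. For curves he obtained a bound $q^{O_r(d^2)}$, whereas we need
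the exact exponent. That exponent was found in \cite{EH}. The splitting of
cycles into Galois orbits and the families used for our lower bounds appear
already in \cite{CGM}.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:exponents}
computes with the exponents. Section~\ref{sec:irreducible} contains the double
count. Section~\ref{sec:reducible} passes from irreducible curves to cycles
and proves the main theorem.

\section{Notation and basic facts}\label{sec:notation}

Throughout, $r\ge3$ is fixed and $q$ is a prime power.

\subsection{Cycles over a finite field}

A \emph{cycle} of degree $d$ is a formal sum of irreducible curves in $\Pp^r$
over $\cfq$, repetitions allowed, whose degrees add up to $d$. It is an
\emph{$\fq$-cycle} if it is fixed by the Frobenius map of $\fq$. The
$\fq$-cycles of degree $d$ are the $\fq$-points of $\mathcal C_{d,r}$
\cite[Corollary I.3.24.5]{Kollar}, so they form the sample space of
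\cite{CGM}. An $\fq$-cycle is \emph{$\fq$-reducible} if it is a sum of two
nonzero $\fq$-cycles, and \emph{absolutely reducible} if it is a sum of two
nonzero cycles.

We write $N_d(q)$ for the number of $\fq$-cycles of degree $d$. Among them,
$R_d(q)$ are $\fq$-reducible, $R_d^{\abs}(q)$ are absolutely reducible, and
the remaining $A_d(q)$ are absolutely irreducible curves. We use the
elementary estimates $\#\Pp^s(\fq)\le 2q^s$ and
\begin{equation}\label{eq:lines}
 q^{2(r-1)}\le A_1(q)=\frac{(q^{r+1}-1)(q^r-1)}{(q^2-1)(q-1)}\le4q^{2(r-1)}.
\end{equation}

\subsection{Sections and rational points}\label{sec:curves}

Let $C\subset\Pp^r$ be an absolutely irreducible curve over $\fq$ of degree
$d\ge2$. Denote by $X$ its normalization, by $K=\fq(X)$ its function field,
and by $\cL$ the pullback of $\mathcal O(1)$ to $X$. Put
\[
 V=H^0(X,\cL),\qquad n=n(C)=\dim_{\fq}V-1.
\]
A nonzero element of $V$ has $d$ zeros, counted with multiplicity. Since $V$
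contains the coordinates $x_0,\dots,x_r$, ratios of elements of $V$ generate
$K$. We have $2\le n\le d$, because $C$ is not a line and
$\dim V\le\deg\cL+1$. For a divisor $H$ on $X$, we write $L(H)\subset K$ for
its Riemann--Roch space.

A general projection to a plane shows that $X$ has genus
$g\le(d-1)(d-2)/2$. Weil's bound $\#X(\fq)\ge q+1-2g\sqrt q$ \cite{Weil}
therefore gives
\begin{equation}\label{eq:weil}
 \#X(\fq)-d\ \ge\ q-d^2\sqrt q\ \ge\ q/2\qquad\text{if } q\ge4d^4.
\end{equation}

\section{The exponent for reducible curves}\label{sec:exponents}

Define $b_0=0$, $b_1=2(r-1)$ and
\[
 b_d=\max\{2d(r-1),\ 3(r-2)+d(d+3)/2\}\qquad(d\ge2).
\]
The two terms count the parameters of $d$ lines and of a plane curve of
degree $d$.

\begin{lemma}\label{lem:exponents}
\begin{enumerate}
\item[\rm(1)] If $d=a_1+\dots+a_s$ with $s\ge2$ and all $a_i\ge1$, then
$b_{a_1}+\dots+b_{a_s}\le b_1+b_{d-1}\le b_d$.
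\item[\rm(2)] If $d\ge4r-8$, then $b_d=3(r-2)+d(d+3)/2$ and
$b_d-b_1-b_{d-1}=\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varepsilon_d=b_d-2d(r-1)$. For $d\ge2$ we have
$\varepsilon_d=\max\{0,h(d)\}$, where $h(d)=\binom d2-(2d-3)(r-2)$. The
sequence $(\varepsilon_d)$ is nonnegative, is convex for $d\ge2$, and starts
with $\varepsilon_0=\varepsilon_1=\varepsilon_2=0$. Hence $(b_d)_{d\ge0}$ is
convex. As $b_0=0$, it is superadditive, and so the sum in (1) is at most
$b_{a_1}+b_{d-a_1}\le b_1+b_{d-1}\le b_d$.

Part (2) follows from $b_d-b_1-b_{d-1}=\varepsilon_d-\varepsilon_{d-1}$ and
\[
 h(4r-9)=3-r\le0,\qquad h(4r-8)=r-2,\qquad h(d)-h(d-1)=d-2r+3.\qedhere
\]
\end{proof}

\section{The number of absolutely irreducible curves}\label{sec:irreducible}

In the two lemmas of this section we assume $d\ge2$ and $q\ge4d^4$, and we use
the notation of Section~\ref{sec:curves}.

A \emph{projection} of $C$ is a triple $(u_0,u_1,v)$ of linearly independent
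elements of $V$, taken up to a common scalar. We attach to it the functions
\[
 t=u_1/u_0,\qquad y=v/u_0,
\]
the divisor $E$ of common zeros of $u_0,u_1,v$, and the integer
$f=d-\deg E\ge1$. The projection is \emph{admissible} if
\begin{enumerate}
\item[(a)] $f\le d-n+2$, and
\item[(b)] there is a nonzero form $F\in\fq[Z,T,Y]$ of degree $f$ with
$F(0,0,1)=0$ and $F(1,t,y)=0$, such that $K$ is generated over $\fq(t)$ by
some roots of $F(1,t,Y)$.
\end{enumerate}
The form $F$ may be reducible. This frees us from proving that projections
from points of $X$ are birational, which is delicate because the trisecant
lemma fails in positive characteristic \cite{Rathmann}.

\subsection{Projecting from points of the curve}

\begin{lemma}\label{lem:many}
A curve $C$ with $n(C)=n$ has at least $(2d)^{-d}q^{n+5}$ admissible
projections.
\end{lemma}

\begin{proof}
Choose $P_1,\dots,P_{n-1}\in X(\fq)$ in turn so that they impose independent
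conditions on $V$. At each step it suffices to avoid the zeros of one nonzero
section vanishing at the earlier points, so by \eqref{eq:weil} there are at
least $q/2$ choices. The sections vanishing at all $P_i$ form a
two-dimensional space $U$. A given $U$ arises from at most $d^{n-1}$ sequences
of points, since the $P_i$ are zeros of any one nonzero element of $U$. We
thus obtain at least $(q/2d)^{n-1}$ different spaces $U$.

Fix such a $U$ and a sequence that produces it. Let $W_i\supset U$ be the
three-dimensional space of sections vanishing at all $P_j$ with $j\ne i$. Then
$V=\sum_iW_i$. Let $e_i$ be the degree of the image of the map $X\to\Pp^2$
defined by $W_i$, and renumber the points so that $e_1$ is the largest. We
claim that $(u_0,u_1,v)$ is admissible whenever $(u_0,u_1)$ is a basis of $U$
and $v\in W_1\setminus U$.

Condition (a) holds because $E\ge P_2+\dots+P_{n-1}$. For (b), put $v_1=v$,
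pick $v_i\in W_i\setminus U$ for $i\ge2$, and let $y_i=v_i/u_0$. Then
$K=\fq(t,y_1,\dots,y_{n-1})$. Let $F_i\in\fq[Z,T,Y]$ be the equation, of
degree $e_i$, of the image of $\varphi_i=(u_0:u_1:v_i)$. We have
$F_i(1,t,y_i)=0$, and $F_1(0,0,1)=0$ because $\varphi_1(P_1)=(0:0:1)$.

Put $m=[K:\fq(t,y_1)]$. This is the degree of $\varphi_1$ onto its image, and
$\varphi_1^*\mathcal O(1)=\cL(-E)$, so $f=me_1$. Starting from $\fq(t,y_1)$,
we reach $K$ by adjoining at most $m-1$ further $y_i$. Thus
$K=\fq(t,y_i:i\in I)$ for a set $I$ with $1\in I$ and $\#I\le m$. The product
$\prod_{i\in I}F_i$ has degree at most $me_1=f$. Multiplying it by a power of
$Z$ gives a form as in (b), and the claim follows.

Each $U$ therefore provides $(q^2-1)(q^2-q)(q^3-q^2)/(q-1)\ge q^6/2$
admissible projections, and each of these determines $U$. Finally,
$(q/2d)^{n-1}q^6/2\ge(2d)^{-d}q^{n+5}$ since $n\le d$.
\end{proof}

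\subsection{Recovering the curve from a projection}

For $2\le n\le d$, put
\[
 \beta(n)=\binom{d-n+3}{2}+r(n+1)+d-6.
\]

\begin{lemma}\label{lem:few}
There are at most $8d^2(2d)^dq^{\beta(n)+n+5}$ pairs consisting of a curve $C$
of degree $d$ with $n(C)=n$ and an admissible projection of $C$.
\end{lemma}

\begin{proof}
Fix the value of $f$, for which there are at most $d$ possibilities, and an
algebraic closure $\Omega$ of $\fq(T)$. For each pair, choose a form $F$ as in
(b) and an $\fq$-embedding $K\subset\Omega$ that sends $t$ to $T$. We record
four items in turn.

\emph{1. The form $F$, up to a scalar.} It has no term $Y^f$, so there are at
most $2q^{f(f+3)/2-1}$ possibilities.

\emph{2. The field $K\subset\Omega$ and the element $y$.} The nonzero
polynomial $F(1,T,Y)$ has at most $d$ roots in $\Omega$. A subset of them
generates $K$ over $\fq(T)$, and one of them is $y$. This leaves at most
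$d2^d$ possibilities. We now know the smooth curve $X$ and the functions $t$
and $y$ on it.

\emph{3. The divisor $E$.} Its image under $t:X\to\Pp^1$ is one of at most
$2q^{d-f}$ effective $\fq$-divisors of degree $d-f$ on $\Pp^1$. As
$\deg t\le d$, each of the $d-f$ geometric points of this image, listed with
multiplicity, has at most $d$ preimages (compare
\cite[Lemma 2.1.3]{Moriwaki}). So there are at most $2d^dq^{d-f}$
possibilities. We now also know the divisor $H$ of $u_0$, because $H=D+E$,
where $D$ is the least effective divisor with $t,y\in L(D)$.

\emph{4. The tuple $(x_0/u_0,\dots,x_r/u_0)$, up to a scalar.} Its entries lie
in the space $L(H)$ of dimension $n+1$, so there are at most
$2q^{(r+1)(n+1)-1}$ possibilities.

These items determine the pair. Indeed, the last one gives the map
$X\to\Pp^r$, hence the curve $C$ and the identification of $X$ with its
normalization. Then $H$ gives $u_0$ up to a scalar, and $u_1=tu_0$, $v=yu_0$.

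The product of the four bounds is $8d(2d)^d$ times $q$ to the power
\[
 \binom{f+1}{2}+d-2+(r+1)(n+1).
\]
By (a), this exponent is at most $\beta(n)+n+5$. Summing over $f$ proves the
lemma.
\end{proof}

\subsection{From projections to curves}

\begin{theorem}\label{th:irreducible}
For all $d\ge1$ and all $q$, we have $A_d(q)\le\big((2d)^5q\big)^{b_d}$.
\end{theorem}

\begin{proof}
For $d=1$ this follows from \eqref{eq:lines}. Let $d\ge2$. The function
$\beta$ is a convex quadratic in $n$, with
\[
 \beta(2)=3(r-2)+\frac{d(d+3)}2,\qquad \beta(d)=2d(r-1)-(d-1)(r-3).
\]
Hence $\beta(n)\le b_d$ for $2\le n\le d$.

Suppose first that $q\ge4d^4$. Divide the bound of Lemma~\ref{lem:few} by that
of Lemma~\ref{lem:many} and sum over $n$. Since $2d+3\le4d\le b_d$, we get
\[
 A_d(q)\le 8d^3(2d)^{2d}q^{b_d}=(2d)^{2d+3}q^{b_d}\le(2dq)^{b_d}.
\]
For arbitrary $q$, take the least $j\ge1$ with $q^j\ge4d^4$. Then
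$q^j\le4d^4q$. A curve defined over $\fq$ is also defined over $\F_{q^j}$, so
$A_d(q)\le A_d(q^j)\le(8d^5q)^{b_d}$.
\end{proof}

\section{The probability that a curve is reducible}\label{sec:reducible}

\begin{lemma}\label{lem:cycles}
Let $d\ge2$ and $Q=(2d)^5q$. Then
\[
 \frac{q^{b_d}}{d!}\le N_d(q)\le3^dQ^{b_d},\qquad
 \frac{q^{b_1+b_{d-1}}}{d!}\le R_d(q)\le R_d^{\abs}(q)\le3^dQ^{b_1+b_{d-1}}.
\]
\end{lemma}

\begin{proof}
\emph{Upper bounds.} An $\fq$-cycle is a sum of Frobenius orbits of
irreducible curves, possibly with repetitions. List these orbits, and suppose
that the $i$th consists of $j_i$ curves of degree $a_i$, so that
$\sum j_ia_i=d$. There are at most $3^{d-1}$ sequences of pairs $(j_i,a_i)$.
To see this, represent the total degree by a row of $d$ dots: each gap lies
within a curve, between two curves of one orbit, or between two orbits.

The $i$th orbit is determined by any one of its curves, which is defined over
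$\F_{q^{j_i}}$. By Theorem~\ref{th:irreducible}, a given sequence accounts for
at most
\[
 \prod_iA_{a_i}(q^{j_i})\le Q^{\sum_ij_ib_{a_i}}
\]
cycles. By Lemma~\ref{lem:exponents}(1) the exponent is at most $b_d$. It is
at most $b_1+b_{d-1}$ when $\sum j_i\ge2$, that is, for absolutely reducible
cycles.

\emph{Lower bounds.} We show that $N_a(q)\ge q^{b_a}/a!$ for every $a\ge1$. If
$b_a=2a(r-1)$, sums of $a$ lines defined over $\fq$ suffice, by
\eqref{eq:lines}. Otherwise $a\ge2$ and $b_a=3(r-2)+M$ with
$M=a(a+3)/2\ge5$. There are at least $q^{3(r-2)}$ planes defined over $\fq$,
and each contains $q^M+\dots+q+1$ $\fq$-cycles of degree $a$. Only $q^2+q+1$
of these are supported on a line. The others, at least $q^M$ in number, span
the plane. Thus $N_a(q)\ge q^{b_a}$ in this case.

Adding a line over $\fq$ to an $\fq$-cycle of degree $d-1$ gives an
$\fq$-reducible cycle. Each cycle arises in at most $d$ ways, since it
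contains at most $d$ lines. Hence
$R_d(q)\ge N_1(q)N_{d-1}(q)/d\ge q^{b_1+b_{d-1}}/d!$.
\end{proof}

\begin{theorem}\label{th:main}
Let $r\ge3$ and $d\ge4r-8$, and let $\gamma$ be as in \eqref{eq:gamma}. For
every prime power $q$,
\[
 (2d)^{-6d^2}q^{-\gamma}\ \le\ \frac{R_d(q)}{N_d(q)}\ \le\
 \frac{R_d^{\abs}(q)}{N_d(q)}\ \le\ (2d)^{6d^2}q^{-\gamma}.
\]
In particular, with $c_{d,r}$ as in \eqref{eq:c},
\[
 c_{d,r}^{-1}\,q^{-\gamma}\ \le\ \frac{R_d(q)}{N_d(q)}\ \le\
 c_{d,r}\,q^{-\gamma}.
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:cycles} and~\ref{lem:exponents}(2), both ratios lie between
$\lambda^{-1}q^{-\gamma}$ and $\lambda q^{-\gamma}$, where
$\lambda=3^dd!\,(2d)^{5b_d}$. Since $d\ge4$, we have
$3^dd!\le(3(d+1)/2)^d\le(2d)^d$. Since $r-2\le d/4$, we have
$b_d\le d^2/2+9d/4$, and so $5b_d+d\le5d^2/2+49d/4\le6d^2$. Therefore
$\lambda\le(2d)^{6d^2}$. The last assertion follows from
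$c_{d,r}\ge(2d)^{r(r+1)d^2}\ge(2d)^{12d^2}$.
\end{proof}

Each value of $\theta$ quoted in the introduction is less than $1$, so
Theorem~\ref{th:main} contains every case of \cite[Theorem 16]{CGM}.

\begin{remark}
Together with the Lang--Weil estimate \cite{LW}, the bounds on $N_d(q)$ in
Lemma~\ref{lem:cycles} show that $\dim\mathcal C_{d,r}=b_d$ over $\cfq$. The
dimension formula of \cite{EH}, in positive characteristic, is thus a
consequence of the count. We obtain no bound on $\deg\mathcal C_{d,r}$, and
the proof needs none.
\end{remark}

\medskip
\noindent\textbf{Open question.} The upper bound in Theorem~\ref{th:main} is
informative only when $q$ is large compared with $d$. Can the factor
$(2d)^{6d^2}$ be replaced by one that depends on $r$ alone?

\end{document}
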